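\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\away}{away}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\R}{\mathbb R}
\newcommand{\Lap}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{recallbary}{Theorem~\ref{thm:bary}}
\newtheorem*{recallderiv}{Theorem~\ref{thm:deriv}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Alexander polynomial of alternating links of large signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

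\begin{abstract}
Fox's conjecture (1962) predicts that the coefficients of the Alexander polynomial of an alternating link are trapezoidal in absolute value. Hafner, M\'esz\'aros and Vidinas (2023) proved it for special alternating links. These are the alternating links whose signature $\sigma$ equals, up to sign, the degree $d$ of the Alexander polynomial. Azarpendar, Juh\'asz and K\'alm\'an (2024) extended this to diagrammatic Murasugi sums of special alternating links of length at most two. We prove Fox's conjecture, together with its refinement by Hirasawa and Murasugi, for all alternating links with $|\sigma|\ge d-4$, and for all diagrammatic Murasugi sums of length at most two of such links. These links include sums of length three in every sufficiently large genus. The proof rests on a new inequality for the $g$-vectors of the intersections of a simple polytope with half-spaces, which we derive from the Hodge--Riemann relations. The same inequality shows that the $g$-vector of the Murasugi--Stoimenow polynomial of an Eulerian digraph cannot decrease when a directed cycle is added.
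\end{abstract}

\maketitle

\section{Introduction}

The Alexander polynomial $\Delta_L(t)$ of an oriented link $L$ \cite{Al} is defined up to a factor $\pm t^k$, and we write $\sim$ for equality up to such a factor. All links in this paper are non-split. When $L$ is alternating, Crowell \cite{Cr} and Murasugi \cite{Mu58} showed that $\Delta_L(-t)$ can be normalized to be a palindromic polynomial with positive coefficients. We denote its degree by $d(L)$; for a knot, $d(L)$ is twice the genus. We denote the signature by $\sigma(L)$.

A sequence is \textbf{trapezoidal} if it increases strictly, then stays constant, and then decreases strictly. The number of times it attains its maximum is its \textbf{stable length}.

\begin{conjecture}[Fox \cite{Fox}]\label{conj:fox}
If $L$ is alternating, then the coefficient sequence of $\Delta_L(-t)$ is trapezoidal.
\end{conjecture}

\begin{conjecture}[Hirasawa--Murasugi \cite{HM}]\label{conj:hm}
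Moreover, its stable length is at most $|\sigma(L)|+1$.
\end{conjecture}

Conjecture~\ref{conj:fox} was proved by Hartley \cite{Ha} for two-bridge knots, by Murasugi \cite{Mu85} for a family of algebraic links, by Ozsv\'ath and Szab\'o \cite{OS} and Jong \cite{Jo} in genus two, and by Stoimenow \cite{Sto} up to genus four. Hafner, M\'esz\'aros and Vidinas \cite{HMV1} proved it, in the stronger form of log-concavity, for special alternating links; see also \cite{KMP}. In \cite{HMV2} they conjectured the same for the polynomial that Murasugi and Stoimenow \cite{MS} attach to an Eulerian digraph, and Gao and Yuan \cite{GY1,GY2} have confirmed this. Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK} proved Conjecture~\ref{conj:fox} for links with a very long twist region and for diagrammatic Murasugi sums of special alternating links of length at most two. Boninger \cite{Bo} has shown that certain sequences derived from a refinement of $\Delta_L$ are trapezoidal for all alternating links.

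\medskip

Every alternating link is a Murasugi sum of positive and negative special alternating links, so what remains of Fox's conjecture is to understand how the summands interact. In a sum of length at most two the interaction has rank at most one. The Alexander polynomial is then a positive combination of products of Alexander polynomials of smaller links. From length three on, non-principal minors of Seifert matrices enter, and these are not palindromic. This paper gives a way to control such terms, in the first situation in which they occur. We do not prove Fox's conjecture in general, and Section~\ref{sec:note} explains where our method stops.

\subsection{Notation and definitions}\label{sub:notation}
Put $[n]=1+t+\dots+t^{n-1}$. A polynomial $f=\sum f_it^i$ is \textbf{palindromic of degree $d$} if $f_i=f_{d-i}$ for all $i\in\mathbb Z$; we allow $f_0=0$. With $g_k(f)=f_k-f_{k-1}$ we then have
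\[f=\sum_{0\le k\le d/2}g_k(f)\,t^k\,[d+1-2k].\]
We write $f\succeq0$ if $g_k(f)\ge0$ for all $0\le k\le d/2$, and we call the set of these $k$ with $g_k(f)>0$ the \textbf{support} of $f$. We say that $f$ is trapezoidal if $f\succeq 0$ and its support is $\{0,\dots,m\}$ for some $m\ge0$. Its stable length is then $d+1-2m$.

The edges $e$ of our digraphs carry positive weights $c_e$, equal to $1$ unless we say otherwise. A digraph is \textbf{balanced} if the incoming and outgoing weights agree at every vertex, and \textbf{Eulerian} if it is also connected. The \textbf{Laplacian} of a balanced digraph is the bilinear form
\[\Lap(\psi,\psi')=\sum_{e:\,u\to v}c_e\,\psi(u)\bigl(\psi'(u)-\psi'(v)\bigr)\]
on real functions on the vertices. It vanishes when either argument is constant. Given a root $r$, we identify $\Lap$ with its matrix on the functions that vanish at $r$.

\subsection{Alternating links of large signature}
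Every alternating link satisfies $|\sigma(L)|\le d(L)$, and the difference is even. Equality holds exactly for special alternating links. Our main result covers the next two values of the signature, in every genus.

\begin{theorem}\label{thm:main}
Conjectures~\ref{conj:fox} and~\ref{conj:hm} hold for every alternating link $L$ with $|\sigma(L)|\ge d(L)-4$. In particular, they hold for every alternating knot $K$ with $|\sigma(K)|\ge 2g(K)-4$.
\end{theorem}

Theorem~\ref{thm:main} applies, for example, when a negative trefoil is summed along a hexagon with an arbitrary positive special alternating diagram. It also applies to the closures of the braids $\prod_{i=1}^3\sigma_1^{a_i}\sigma_3^{b_i}\sigma_2^{-1}$ with $a_i,b_i\ge1$. To our knowledge, the conjectures were open for both families.

\subsection{Murasugi sums}
A Seifert circle $C$ of a diagram has \textbf{length} $n\ge1$ if the crossings along it form $2n$ maximal runs of constant sign. It has length $0$ if they all have the same sign. Smoothing all crossings on one side of $C$, and discarding the other circles on that side, gives one diagram for each side. The original diagram is their \textbf{diagrammatic Murasugi sum} along $C$.

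\begin{theorem}\label{thm:sums}
Decompose a connected alternating diagram of $L$ along all of its Seifert circles of length one or two. If every summand $L'$ satisfies $|\sigma(L')|\ge d(L')-4$, then Conjectures~\ref{conj:fox} and~\ref{conj:hm} hold for $L$.
\end{theorem}

The case in which every summand satisfies $|\sigma(L')|=d(L')$ is the theorem on Murasugi sums in \cite{AJK}.

\subsection{Adding cycles to an Eulerian digraph}
The Murasugi--Stoimenow polynomial of an Eulerian digraph $\Gamma$ with $d+1$ vertices is
\begin{equation}\label{eq:P}
P_\Gamma(t)=\det(\Lap+t\Lap^{\mathsf T})=\sum_T t^{\away(T)}\prod_{e\in T}c_e .
\end{equation}
Here $T$ runs over the spanning trees, and $\away(T)$ counts the edges of $T$ that point away from the root. The second equality is the matrix-tree theorem. The polynomial is palindromic of degree $d$ and does not depend on the root; see \cite{MS,HMV2}.

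Let $Z$ be a balanced digraph on the same vertex set. Let $\Gamma+wZ$ be the union of $\Gamma$ with a copy of $Z$ whose weights are multiplied by $w$, and put
\[\partial_ZP_\Gamma=\frac{d}{dw}\Big|_{w=0}P_{\Gamma+wZ}.\]
This polynomial is also palindromic of degree $d$. The non-principal minors mentioned above will enter through it.

\begin{theorem}\label{thm:deriv}
We have $\partial_ZP_\Gamma\succeq0$, and $P_\Gamma+\partial_ZP_\Gamma$ is trapezoidal.
\end{theorem}

\begin{corollary}\label{cor:mono}
If $\Gamma\subset\Gamma'$ are Eulerian digraphs on the same $d+1$ vertices, then $g_k(P_\Gamma)\le g_k(P_{\Gamma'})$ for all $0\le k\le d/2$.
\end{corollary}

\subsection{A barycenter for the $g$-vector of a simple polytope}
Let $\Pi\subset\R^d$ be a simple $d$-polytope with $h$-polynomial $h(\Pi)$. Put $g_k(\Pi)=g_k(h(\Pi))$ and $h(\emptyset)=0$. For a linear function $\xi$ and all but finitely many $s$, the polytope $\Pi\cap\{\xi\le s\}$ is either empty or simple of dimension $d$. Define
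\[I_k(\Pi,\xi)=\int_{\R}\Bigl(g_k\bigl(\Pi\cap\{\xi\le s\}\bigr)-g_k(\Pi)\,\one_{s>0}\Bigr)\,ds .\]

\begin{theorem}\label{thm:bary}
For every $0\le k\le d/2$ there is a vector $b\in\R^d$ such that $I_k(\Pi,\xi)\ge-\xi(b)$ for all linear functions $\xi$.
\end{theorem}

For $k=0$ one can take any point $b\in\Pi$. For $d=2$ and $k=1$, the statement amounts to Minkowski's theorem that a convex polygon has a translate $\Pi$ with $-\Pi\subset2\Pi$.

\medskip
\noindent\textbf{Roadmap of the paper.}
We prove Theorem~\ref{thm:bary} in Section~\ref{sec:bary} and deduce Theorem~\ref{thm:deriv} from it in Section~\ref{sec:euler}. In Section~\ref{sec:det} we write the Alexander polynomial of an alternating link in terms of two Eulerian digraphs. Theorems~\ref{thm:main} and~\ref{thm:sums} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:note} discusses the remaining cases. Background is recalled where it is first needed.

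\section{On the $g$-vector of a simple polytope cut by a half-space}\label{sec:bary}

In this section we prove Theorem~\ref{thm:bary}. The vector $b$ will be the trace of a first moment on the primitive cohomology of $\Pi$.

\subsection{The Hodge--Riemann relations}
Let $\xi$ be a linear function that is not constant on any edge of $\Pi$. Let $\ind(v)$ be the number of edges at the vertex $v$ along which $\xi$ decreases. Then $h(\Pi)=\sum_vt^{\ind(v)}$. By the $g$-theorem \cite{St,McM}, $h(\Pi)$ is trapezoidal.

Write $\Pi=\Pi(c^0)$, where $\Pi(c)=\{x:\ell_i(x)\le c_i,\ 1\le i\le N\}$, and let $F_i=\Pi\cap\{\ell_i=c_i^0\}$. Each $F_i$ is assumed to be a facet or empty, with each facet occurring once. Let $R=\R[\partial_1,\dots,\partial_N]$, where $\partial_i=\partial/\partial c_i$, graded by order. For a face $F$, let $\partial_F$ be the product of the $\partial_i$ with $F\subset F_i$. For $u\in\R^d$, let $\partial_u=\sum_i\ell_i(u)\partial_i$; this operator differentiates with respect to translation by $u$. We use the following facts, due to McMullen \cite{McM} and given in this form by Timorin \cite{Ti}.

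\begin{enumerate}
\item[(P1)] For a polynomial $\varphi$ on $\R^d$, the integral $\int_{\Pi(c)}\varphi$ is a polynomial in $c$ near $c^0$. It is annihilated by $\partial_{i_1}\cdots\partial_{i_r}$ whenever $F_{i_1}\cap\dots\cap F_{i_r}=\emptyset$.
\item[(P2)] Let $V(c)$ be the volume of $\Pi(c)$. The ideal $\Ann V$ is generated by the monomials in (P1) and the operators $\partial_u$. The graded algebra $H(\Pi)=R/\Ann V$ has Hilbert series $h(\Pi)$. The pairing $H^j\times H^{d-j}\to\R$ given by $(\alpha,\beta)\mapsto\alpha\beta V$ is perfect, and $\partial_vV>0$ for each vertex $v$.
\item[(P3)] Let $\omega=\sum c^0_i\partial_i$ and $2k\le d$. The space
\[\Prim^k=\ker\bigl(\omega^{d-2k+1}\colon H^k\to H^{d-k+1}\bigr)=\{\alpha\in H^k:(\alpha\gamma V)(c^0)=0\text{ for all }\gamma\in R_{k-1}\}\]
has dimension $g_k(\Pi)$. The form $Q(\alpha,\beta)=(-1)^k(\alpha\beta V)(c^0)$ on $H^k$ is positive definite on $\Prim^k$. By the Lefschetz decomposition, it is nondegenerate on $H^k$, with $g_{k-1}(\Pi)+g_{k-3}(\Pi)+\cdots$ negative squares.
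\end{enumerate}

Fix $1\le k\le d/2$. Until further notice, $\xi$ takes distinct values at the vertices of $\Pi$, and $s$ is not one of these values. Put
\[\Pi^-=\Pi\cap\{\xi\le s\},\qquad \Pi^0=\Pi\cap\{\xi=s\},\qquad \Pi^+=\Pi\cap\{\xi\ge s\}.\]
For a vertex $v$, let $F_v^\uparrow$ and $F_v^\downarrow$ be the faces spanned by the ascending and the descending edges at $v$. Let $H_s\subset H(\Pi)$ be the span of the classes $\partial_{F_v^\uparrow}$ with $\xi(v)>s$.

\begin{lemma}\label{lem:count}
We have $\dim(\Prim^k\cap H_s)\ge g_k(\Pi)-g_k(\Pi^-)$.
\end{lemma}

\begin{proof}
Computing $h(\Pi^-)$ with small generic perturbations of $\xi$ and of $-\xi$ gives
\[h(\Pi^-)=t\,h(\Pi^0)+\sum_{\xi(v)<s}t^{\ind(v)}=h(\Pi^0)+\sum_{\xi(v)<s}t^{d-\ind(v)}.\]
Hence $(1-t)h(\Pi^-)=\sum_{\xi(v)<s}(t^{\ind(v)}-t^{d+1-\ind(v)})$, and the same identity holds for $\Pi$ with the sum over all vertices. Let $N_j$ be the number of vertices of index $j$ with $\xi(v)>s$. Comparing coefficients of $t^k$ gives
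\[g_k(\Pi)-g_k(\Pi^-)=N_k-N_{d+1-k}.\]

If $\xi(v)>\xi(w)$, then $F_v^\uparrow$ and $F_w^\downarrow$ are disjoint, so $\partial_{F_v^\uparrow}\partial_{F_w^\downarrow}=0$ in $H(\Pi)$. Also $\partial_{F_v^\uparrow}\partial_{F_v^\downarrow}=\partial_v$. So for vertices of index $j$, the matrix of pairings between the $\partial_{F_v^\uparrow}$ and the $\partial_{F_w^\downarrow}$ is triangular and invertible. By (P2), these two families are bases of $H^j$ and $H^{d-j}$. It follows that $H_s\cap H^j$ has dimension $N_j$. It also follows that $H_s\cap H^j$ is the orthogonal complement of the $\partial_{F_w^\downarrow}$ with $\ind(w)=j$ and $\xi(w)<s$.

Every multiple of $\partial_{F_v^\uparrow}$ with $\xi(v)>s$ is orthogonal to these classes, so $H_s$ is an ideal. Thus $\omega^{d-2k+1}$ maps $H_s\cap H^k$ to $H_s\cap H^{d-k+1}$, and its kernel there has dimension at least $N_k-N_{d+1-k}$.
\end{proof}

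\subsection{The first moment of a primitive class}
For any linear function $\xi$, let $M_\xi(c)=\int_{\Pi(c)}\xi$. For $\alpha,\beta\in R_k$ representing primitive classes, put
\[Q_\xi(\alpha,\beta)=(-1)^k(\alpha\beta M_\xi)(c^0).\]

\begin{lemma}\label{lem:welldef}
The number $Q_\xi(\alpha,\beta)$ depends only on the classes of $\alpha$ and $\beta$ in $\Prim^k$.
\end{lemma}

\begin{proof}
We check that it vanishes when $\alpha\in\Ann V$, using the generators in (P2). The monomials in (P1) annihilate $M_\xi$. Next, $\partial_uM_\xi=\xi(u)V$. So for $\gamma\in R_{k-1}$ we have $(\gamma\partial_u\beta M_\xi)(c^0)=\xi(u)(\gamma\beta V)(c^0)$, and this is zero because $\beta$ is primitive.
\end{proof}

The next proposition is the heart of the paper. It says that a primitive class supported above the level $s$ has its center of mass above the level $s$.

\begin{proposition}\label{prop:key}
Suppose that $\min_\Pi\xi<s<\max_\Pi\xi$ and $\alpha\in\Prim^k\cap H_s$. Then $Q_\xi(\alpha,\alpha)\ge s\,Q(\alpha,\alpha)$.
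\end{proposition}

\begin{proof}
Represent $\alpha$ by a linear combination of operators $\partial_F$, where the faces $F$ lie in $\{\xi>s\}$. Consider
\[\widetilde\Pi=\{(x,y)\in\Pi\times\R:0\le y\le\xi(x)-s\}.\]
This is the wedge of $\Pi^+$ over its facet $\Pi^0$, a simple polytope of dimension $d+1$. Each face of $\Pi^+$ not contained in $\Pi^0$ gives two faces of $\widetilde\Pi$ of the same dimension and one of dimension one higher. Therefore
\begin{equation}\label{eq:wedge}
h(\widetilde\Pi)=(1+t)\,h(\Pi^+)-t\,h(\Pi^0).
\end{equation}

Write the two new inequalities as $-y\le c'$ and $y-\xi(x)\le c''$, so that $c'=0$ and $c''=-s$ at $\widetilde\Pi$. The volume polynomial of $\widetilde\Pi$ is
\[\widetilde V=\int_{\Pi(c)}\max(\xi+c'+c'',0).\]
Put $\partial'=\partial/\partial c'$. Then $\partial'\widetilde V$ is the volume polynomial of $\Pi^+$, and $\partial'^2\widetilde V$ is a positive multiple of that of $\Pi^0$. Let $\widetilde Q$ be the form of (P3) on $H^k(\widetilde\Pi)$, and let $Q^0$ be the form of (P3) on $H^{k-1}(\Pi^0)$.

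\smallskip
\emph{Step 1: the class of $\alpha$ in $H^k(\widetilde\Pi)$.}
The difference between $\widetilde V$ and $M_\xi+(c'+c'')V$ is the integral of a polynomial over a deformation of $\Pi^-$. The faces $F$ appearing in $\alpha$ miss $\Pi^-$, so by (P1) the operator $\alpha$ annihilates this difference. Consequently, for all $\gamma\in R_{k-1}$,
\begin{equation}\label{eq:step1}
\widetilde Q(\alpha,\alpha)=Q_\xi(\alpha,\alpha)-s\,Q(\alpha,\alpha),\qquad
\widetilde Q(\alpha,\partial'\gamma)=(-1)^k(\alpha\gamma V)(c^0)=0 .
\end{equation}

\smallskip
\emph{Step 2: a large nonpositive subspace.}
Let $U\subset H^k(\widetilde\Pi)$ consist of the classes $\partial'\gamma$ with $\gamma\in R_{k-1}$. The algebra $H(\Pi^+)$ is generated by $\partial_1,\dots,\partial_N$, because a translation $u$ with $\xi(u)\ne0$ expresses the class of the facet $\Pi^0$ in terms of them. Hence $\partial'\gamma\mapsto\gamma$ is an isomorphism $U\to H^{k-1}(\Pi^+)$. It induces a surjection $U\to H^{k-1}(\Pi^0)$, and $\widetilde Q|_U$ is a positive multiple of the pullback of $-Q^0$.

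Let $U'\subset U$ be the preimage of a maximal subspace on which $Q^0$ is positive definite. Then $\widetilde Q\le0$ on $U'$. By (P3) for $\Pi^0$,
\begin{equation}\label{eq:dimU}
\dim U'=h_{k-1}(\Pi^+)-\bigl(g_{k-2}(\Pi^0)+g_{k-4}(\Pi^0)+\cdots\bigr).
\end{equation}

\smallskip
\emph{Step 3: this subspace is as large as possible.}
By \eqref{eq:wedge}, $g_j(\widetilde\Pi)=g_j(\Pi^+)+g_{j-1}(\Pi^+)-g_{j-1}(\Pi^0)$. Sum this over $j=k-1,k-3,\dots$ and apply (P3) to $\widetilde\Pi$. We find that the number of negative squares of $\widetilde Q$ equals the right-hand side of \eqref{eq:dimU}. Since $\widetilde Q$ is nondegenerate, no subspace on which $\widetilde Q\le0$ has dimension greater than $\dim U'$.

By \eqref{eq:step1}, $\alpha$ is orthogonal to $U'$. If $\widetilde Q(\alpha,\alpha)<0$, then $\alpha\notin U'$ and $\widetilde Q\le0$ on $U'\oplus\R\alpha$, which is impossible. So $\widetilde Q(\alpha,\alpha)\ge0$, and \eqref{eq:step1} gives the claim.
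\end{proof}

We can now prove:

\begin{recallbary}
For every $0\le k\le d/2$ there is a vector $b\in\R^d$ such that $I_k(\Pi,\xi)\ge-\xi(b)$ for all linear functions $\xi$.
\end{recallbary}

\begin{proof}
We have $I_0(\Pi,\xi)=-\min_\Pi\xi$, so assume $k\ge1$. The trace of $Q_\xi$ with respect to the inner product $Q$ on $\Prim^k$ is linear in $\xi$. Let $b$ be the vector for which this trace equals $\xi(b)$. The function $I_k(\Pi,\xi)$ is continuous in $\xi$ by dominated convergence, so we may assume that $\xi$ separates the vertices.

The subspaces $\Prim^k\cap H_s$ shrink as $s$ grows, and they change only at the values of $\xi$ on vertices of index $k$. Choose a $Q$-orthonormal basis $\alpha_1,\dots,\alpha_m$ of $\Prim^k$ adapted to this flag, where $m=g_k(\Pi)$. Thus $\Prim^k\cap H_s$ is spanned by the $\alpha_j$ with $s_j>s$, where each $s_j$ is the value of $\xi$ at a vertex of index $k$. In particular $\min_\Pi\xi<s_j\le\max_\Pi\xi$.

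Letting $s$ increase to $s_j$ in Proposition~\ref{prop:key} gives $Q_\xi(\alpha_j,\alpha_j)\ge s_j$. Lemma~\ref{lem:count} gives $g_k(\Pi^-)\ge\#\{j:s_j<s\}$. Therefore
\[I_k(\Pi,\xi)\ge\sum_{j=1}^m\int_\R(\one_{s>s_j}-\one_{s>0})\,ds=-\sum_{j=1}^ms_j\ge-\sum_{j=1}^mQ_\xi(\alpha_j,\alpha_j)=-\xi(b).\qedhere\]
\end{proof}

\section{$P_\Gamma(t)$ and its derivatives in terms of simple polytopes}\label{sec:euler}

In this section we prove Theorem~\ref{thm:deriv}. Gao and Yuan \cite{GY1} wrote $P_\Gamma$ as an integral of $h$-polynomials. Equation~\eqref{eq:int0} below is their formula, with weights and in different coordinates. We need a similar formula for $\partial_ZP_\Gamma$.

Let $\Gamma$ be Eulerian, with $d+1\ge2$ vertices, root $r$ and edge set $E$. We discard loops, which do not affect Laplacians. Let $W\cong\R^d$ be the space of functions on the vertices that vanish at $r$. For an edge $e\colon u\to v$, put $a_e(\psi)=\psi(v)-\psi(u)$. Balance says that $\sum_ec_ea_e=0$.

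Fix a spanning tree $T_0$, and let $\lambda$ range over the vectors in $\R^E$ that vanish on $T_0$. Define
\[\Pi_\lambda=\{\psi\in W:a_e(\psi)\le\lambda_e\text{ for all }e\in E\},\qquad
d\mu=\Bigl(\prod_{e\in E}c_e\Bigr)\exp\Bigl(-\sum_{e\in E}c_e\lambda_e\Bigr)\,d\lambda .\]
The $a_e$ span $W^*$ and satisfy a positive linear relation, so $\Pi_\lambda$ is bounded. For almost every $\lambda$, it is empty or a simple $d$-polytope.

\begin{proposition}\label{prop:int}
Let $Z$ be a balanced digraph on the vertices of $\Gamma$, with edge weights $z_f$. Then
\begin{align}
P_\Gamma&=\int h(\Pi_\lambda)\,d\mu,\label{eq:int0}\\
g_k(\partial_ZP_\Gamma)&=\int\sum_{f\in Z}z_f\,I_k(\Pi_\lambda,a_f)\,d\mu\qquad(0\le k\le d/2).\label{eq:int1}
\end{align}
\end{proposition}

\begin{proof}
For a spanning tree $T$, let $\psi_T\in W$ solve $a_e(\psi)=\lambda_e$ for all $e\in T$. The vertices of $\Pi_\lambda$ are the points $\psi_T$ whose slacks $y_e=\lambda_e-a_e(\psi_T)$, for $e\notin T$, are all positive. Incidence matrices are totally unimodular, so the slacks are coordinates on the space of $\lambda$ with Jacobian $\pm1$. By balance, $\sum_ec_e\lambda_e=\sum_{e\notin T}c_ey_e$. So the set of $\lambda$ for which $\psi_T$ is a vertex has measure $\prod_{e\in T}c_e$.

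We compute indices using the function $\psi\mapsto\sum_v\psi(v)$. The edge of $\Pi_\lambda$ at $\psi_T$ that releases $e\in T$ changes $\psi$ by a constant on the component of $T-e$ not containing $r$. This constant is negative exactly when $e$ points away from $r$. Thus $\psi_T$ has index $\away(T)$, and \eqref{eq:int0} follows from \eqref{eq:P}.

Now let $f$ be an edge of $Z$ that is not a loop; loops contribute zero to both sides of \eqref{eq:int1}. For generic $\lambda$ and $s$, the polytope $\Pi_\lambda\cap\{a_f\le s\}$ has two kinds of vertices.

Those of the first kind are the vertices $\psi_T$ of $\Pi_\lambda$ with $a_f(\psi_T)<s$, and they keep their indices. Such a vertex contributes $-a_f(\psi_T)\,t^{\away(T)}$ to
\[\int_\R\bigl(h(\Pi_\lambda\cap\{a_f\le s\})-h(\Pi_\lambda)\one_{s>0}\bigr)\,ds .\]
These contributions cancel when we multiply by $z_f$ and sum over $f$, because $\sum_fz_fa_f=0$.

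Those of the second kind are the points $\psi_T$ with positive slacks, where $T$ is a spanning tree of $\Gamma+f$ containing $f$ and we set $\lambda_f=s$. They also have index $\away(T)$. The slacks $y_e$, for $e\in E\setminus T$, are coordinates on the space of pairs $(\lambda,s)$ with Jacobian $\pm1$, and again $\sum_{e\in E}c_e\lambda_e=\sum_{e\in E\setminus T}c_ey_e$. So the set of $(\lambda,s)$ for which $\psi_T$ is a vertex has measure $\prod_{e\in T-f}c_e$ with respect to $d\mu\,ds$.

In total we obtain $\sum_fz_f\sum_{T\ni f}t^{\away(T)}\prod_{e\in T-f}c_e$. By \eqref{eq:P}, this is the coefficient of $w$ in $P_{\Gamma+wZ}$. Applying $g_k$ gives \eqref{eq:int1}.
\end{proof}

\begin{recallderiv}
We have $\partial_ZP_\Gamma\succeq0$, and $P_\Gamma+\partial_ZP_\Gamma$ is trapezoidal.
\end{recallderiv}

\begin{proof}
The case of one vertex is trivial. Otherwise, let $\Pi_\lambda$ be nonempty and simple, and let $b$ be the vector given by Theorem~\ref{thm:bary}. Then
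\[\sum_fz_fI_k(\Pi_\lambda,a_f)\ge-\sum_fz_fa_f(b)=0.\]
By \eqref{eq:int1}, $\partial_ZP_\Gamma\succeq0$. By \eqref{eq:int0}, $P_\Gamma\succeq0$ and $g_0(P_\Gamma)>0$.

Suppose that $g_k(P_\Gamma+\partial_ZP_\Gamma)=0$, and let $k\le j\le d/2$. Then $g_k(\Pi_\lambda)=0$ for almost every $\lambda$, and so $g_j(\Pi_\lambda)=0$ by the $g$-theorem. The subtracted terms in $I_k$ and $I_j$ therefore vanish. Now \eqref{eq:int1} expresses $g_k(\partial_ZP_\Gamma)=0$ as a sum of integrals of the nonnegative numbers $z_f\,g_k(\Pi_\lambda\cap\{a_f\le s\})$. These vanish almost everywhere, and by the $g$-theorem so do the numbers $g_j(\Pi_\lambda\cap\{a_f\le s\})$. Hence $g_j(P_\Gamma+\partial_ZP_\Gamma)=0$.
\end{proof}

Taking $Z$ empty recovers the theorem of Gao and Yuan that $P_\Gamma$ is trapezoidal. To obtain Corollary~\ref{cor:mono}, put $Z=\Gamma'-\Gamma$ and integrate $\partial_ZP_{\Gamma+wZ}\succeq0$ over $0\le w\le1$.

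\section{The Alexander polynomial in terms of two Eulerian digraphs}\label{sec:det}

In this section we write down a Seifert matrix of an alternating link. Its block structure is classical; see \cite{Cro}, and \cite{Bo} for a related formula in terms of spanning trees. We include the derivation because we need the off-diagonal blocks explicitly.

\subsection{Zones}
Let $D\subset S^2$ be a connected alternating diagram of $L$, not necessarily reduced. Turn a crossing so that both strands point upward, and call its corners top, bottom, left and right. For a connected diagram, being alternating is equivalent to having a checkerboard coloring in which the top and bottom corners are black at positive crossings and white at negative crossings. Fix this coloring.

Let $G_+$ be the digraph on the black regions with an edge from the bottom to the top of each positive crossing. Let $G_-$ be the digraph on the white regions with an edge from the top to the bottom of each negative crossing. Both are balanced, because top and bottom corners alternate along the boundary of any region.

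The Seifert circles cut $S^2$ into \textbf{zones}. The oriented smoothing of a crossing joins its top and bottom corners, so the zones correspond to the components of $G_+$ and $G_-$, and each zone is black or white. The two zones along a Seifert circle have opposite colors. The zones are the vertices of a tree whose edges are the Seifert circles. The \textbf{rank} of a zone is its number of regions minus one.

Let $W_+$ be the space of functions on the black regions modulo those that are constant on each zone, and define $W_-$ in the same way for the white regions. Put $d_\pm=\dim W_\pm$. Choose a root in each component of $G_\pm$ and identify these roots. This gives an Eulerian digraph $\Gamma_\pm$ with $d_\pm+1$ vertices. Its Laplacian $\Lap_\pm$ is a form on $W_\pm$, with one diagonal block for each zone. Put
\[A=\Lap_++t\Lap_+^{\mathsf T},\qquad B=\Lap_-+t\Lap_-^{\mathsf T},\]
so that $\det A=P_{\Gamma_+}$ and $\det B=P_{\Gamma_-}$.

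For a function $\psi$ on the black regions and a function $\phi$ on the white regions, define
\[X(\psi,\phi)=\sum_{e\text{ positive}}\bigl(\psi(\text{top of }e)-\psi(\text{bottom of }e)\bigr)\bigl(\phi(\text{left of }e)-\phi(\text{right of }e)\bigr).\]
The differences of $\psi$ at the positive crossings along a Seifert circle sum to zero, so $X$ is a pairing $W_+\times W_-\to\R$. For a white region $p$, put $\xi_p=X(\,\cdot\,,\one_p)\in W_+^*$.

\begin{proposition}\label{prop:det}
We have $d(L)=d_++d_-$, $|\sigma(L)|=|d_+-d_-|$, and
\[\Delta_L(-t)\sim f_D(t):=\det\begin{pmatrix}A&X\\-tX^{\mathsf T}&B\end{pmatrix}.\]
\end{proposition}

\begin{proof}
Seifert's algorithm gives a surface $\Sigma$ that is an iterated Murasugi sum, along the Seifert disks, of one checkerboard surface for each zone. The curves $\gamma_v$ running once around the regions $v$ identify $H_1(\Sigma;\R)$ with $W_+\oplus W_-$. Let $S$ be the Seifert form.

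On a single zone, $S+S^{\mathsf T}$ is the Goeritz form \cite{GL}. This is $\varepsilon(\Lap_++\Lap_+^{\mathsf T})$ for a black zone and $-\varepsilon(\Lap_-+\Lap_-^{\mathsf T})$ for a white zone, where $\varepsilon=\pm1$ is fixed. The form $S-S^{\mathsf T}$ is the intersection form. The curves around the top and bottom regions of a crossing meet once in its band, with the same sign at every crossing. So after replacing $S$ by $\pm S$ or $\pm S^{\mathsf T}$, we may assume that $S$ restricts to $\Lap_+$ on each black zone and to $-\Lap_-$ on each white zone.

Consider two different zones. They lie on opposite sides of a Murasugi sum, so one of the two blocks of $S$ between them vanishes. The other is then, up to sign, the intersection pairing. This is zero unless the zones share a Seifert circle $C$. In that case, a cycle $\sum\psi(v)\gamma_v$ from the black zone meets the disk bounded by $C$ in a chain whose boundary consists of the feet of the positive bands. The multiplicities are the differences of $\psi$ at those crossings. The intersection number with a cycle $\sum\phi(p)\gamma_p$ from the white zone is obtained by weighting each foot with the value of $\phi$ on the white region next to it. The positive crossings on $C$ all have $C$ on their left or all have it on their right. So this pairing is $\pm X_C$, where $X_C$ is the block of $X$ between the two zones.

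The two blocks of $S+tS^{\mathsf T}$ belonging to $C$ are therefore $\pm(X_C,tX_C^{\mathsf T})$ or $\pm(tX_C,X_C^{\mathsf T})$. Because the zones form a tree, we can conjugate by a diagonal matrix with entries $\pm t^j$, constant on zones, so that every pair becomes $(X_C,tX_C^{\mathsf T})$. Changing the sign of the rows indexed by $W_-$ gives $\Delta_L(-t)\sim\det(S+tS^{\mathsf T})\sim f_D$.

The constant term of $f_D$ and its coefficient of $t^{d_++d_-}$ both equal $\det\Lap_+\det\Lap_->0$. Finally, $S+S^{\mathsf T}$ is positive definite on $W_+$ and negative definite on $W_-$, which gives the signature.
\end{proof}

In particular,
\begin{equation}\label{eq:defect}
|\sigma(L)|\ge d(L)-4\quad\Longleftrightarrow\quad\min(d_+,d_-)\le2 .
\end{equation}

\subsection{Two properties of the pairing $X$}

\begin{lemma}\label{lem:top}
The polynomial $\rho=\det A\cdot\det(X^{\mathsf T}A^{-1}X)$ is either zero or trapezoidal of degree $d_+-d_-$.
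\end{lemma}

\begin{proof}
We have $\rho=\det\left(\begin{smallmatrix}A&X\\-X^{\mathsf T}&0\end{smallmatrix}\right)$. This vanishes if $X$ has rank less than $d_-$. Otherwise let $K=\bigcap_p\ker\xi_p$, which has dimension $d_+-d_-$. Using a basis of $W_+$ that extends a basis of $K$, we see that $\rho$ is a positive constant times the determinant of the restriction of $A$ to $K$.

Let $G$ be the connected plane graph on the black regions with an edge through every crossing. Its faces are the white regions. Given $\psi\in W_+$, consider the $1$-cochain on $G$ that equals the difference of $\psi$ on each positive edge and vanishes on each negative edge. Its sum around a face $p$ is $\xi_p(\psi)$. So $\psi\in K$ if and only if this cochain is exact. This means that $\psi$ has a representative that takes equal values at the two ends of every negative edge, and such a representative is unique up to a constant.

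Let $\Gamma'$ be obtained from $G$ by contracting the negative edges. It is an Eulerian digraph with the edges of $G_+$. We have identified $K$ with the functions on $\Gamma'$ modulo constants, and $\Lap_+|_K$ with the Laplacian of $\Gamma'$. Hence $\rho$ is a positive multiple of $P_{\Gamma'}$, which is trapezoidal.
\end{proof}

Suppose that a Seifert circle $C$ carries negative crossings. They cut it into \textbf{arcs}, each of which borders a single white region. For an arc $\alpha$, let $u_\alpha$ and $v_\alpha$ be the black regions along its beginning and its end. If $\alpha'$ is the next arc, then $v_\alpha=u_{\alpha'}$.

\begin{lemma}\label{lem:arcs}
Let $p$ be a region of the white zone along $C$. On the black zone along $C$,
\[\xi_p(\psi)=\pm\sum_{\alpha\text{ bordering }p}\bigl(\psi(v_\alpha)-\psi(u_\alpha)\bigr),\]
with a sign that depends only on $C$. Unless $p$ is a cut vertex of its component of $G_-$, the arcs bordering $p$ are consecutive.
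\end{lemma}

\begin{proof}
The two zones share no other circle, and the differences of $\psi$ at the positive crossings on an arc telescope. This gives the formula.

Suppose that two arcs bordering $p$ separate arcs bordering regions $p'$ and $p''$, both different from $p$. Join the two arcs by a path through $p$ and by a path on the black side of $C$. We obtain a closed curve that meets the component of $G_-$ only in $p$ and separates $p'$ from $p''$. So $p$ is a cut vertex.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sums}}\label{sec:proofs}

We begin with some elementary facts about trapezoidal polynomials.

\begin{lemma}\label{lem:trap}
Let $f$ and $f'$ be palindromic of degrees $d$ and $d'$.
\begin{enumerate}
\item[(a)] If $f,f'\succeq0$, then $ff'\succeq0$. If both are trapezoidal, then so is $ff'$, and its support contains $0,\dots,\min(d,d')$.
\item[(b)] Suppose that both are trapezoidal, that $d=d'+2j$ with $j\ge0$, and that the support of $f$ contains $0,\dots,j-1$. Then $f+t^jf'$ is trapezoidal.
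\item[(c)] If $f$ is trapezoidal and $d\ge1$, then the support of $[3]f$ contains the support of $tf$, where both are regarded as palindromic of degree $d+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $[m+1][n+1]=\sum_{j=0}^{\min(m,n)}t^j[m+n+1-2j]$. By this identity, the product of $t^i[d+1-2i]$ and $t^{i'}[d'+1-2i']$ is $\succeq0$, and its support is the interval from $i+i'$ to $i+i'+\min(d-2i,d'-2i')$. For trapezoidal $f$ and $f'$, the left endpoints $i+i'$ that occur form an initial segment. Hence so does the union of the intervals. This proves (a). Part (b) is immediate.

For (c), let $i$ lie in the support of $f$. If $2i<d$, then $i+1$ lies in the support of $[3]\,t^i[d+1-2i]$. If $2i=d$, then $i\ge1$, so $i-1$ lies in the support of $f$, and $i+1$ lies in the support of $[3]\,t^{i-1}[3]$.
\end{proof}

Call a connected alternating diagram $D$ \textbf{good} if $f_D$ is trapezoidal and $f_D-P_{\Gamma_+}P_{\Gamma_-}\succeq0$. By Lemma~\ref{lem:trap}(a), the support of $f_D$ then contains $0,\dots,\min(d_+,d_-)$. So its stable length is at most
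\[d(L)+1-2\min(d_+,d_-)=|\sigma(L)|+1 .\]
Thus a link with a good diagram satisfies Conjectures~\ref{conj:fox} and~\ref{conj:hm}.

\subsection{Proof of Theorem~\ref{thm:main}}
The next lemma identifies the term that contains the non-principal minors of $A$.

\begin{lemma}\label{lem:middle}
If $d_-=2$, then there is a balanced digraph $Z$ on the vertices of $\Gamma_+$ such that
\[\tr\bigl(\adj(A)\,X\adj(B)X^{\mathsf T}\bigr)=\partial_ZP_{\Gamma_+}.\]
\end{lemma}

\begin{proof}
The adjugate is linear on $2\times2$ matrices. So $X\adj(B)X^{\mathsf T}=Y+tY^{\mathsf T}$, where $Y=X\adj(\Lap_-)X^{\mathsf T}$ is a bilinear form on $W_+$ that does not depend on the choice of roots. Since $\adj(A)$ is block diagonal, only the restrictions of $Y$ to the individual black zones affect the trace.

We claim that each restriction is the Laplacian of a balanced digraph on the regions of that zone. Granting this, let $Z$ be the union of these digraphs, with Laplacian $\Lap_Z$. Then the trace equals $\tr(\adj(A)(\Lap_Z+t\Lap_Z^{\mathsf T}))$, which is $\partial_ZP_{\Gamma_+}$ by Jacobi's formula. To prove the claim, fix a black zone. There are two cases.

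\smallskip
\emph{Case 1: there are two white zones of rank one, or there is a white zone of rank two with a cut vertex.}
If there is a cut vertex, take it as the root. Let $p_1,p_2$ be the two white regions that are not roots. Neither is a cut vertex, and no edge joins them. So $\Lap_-=\operatorname{diag}(w_1,w_2)$ with $w_1,w_2>0$, and
\[Y=w_2\,\xi_{p_1}\otimes\xi_{p_1}+w_1\,\xi_{p_2}\otimes\xi_{p_2}.\]
By Lemma~\ref{lem:arcs}, each $\xi_{p_i}$ restricts to the fixed zone either as zero or as $\psi(v)-\psi(u)$ for two regions $u,v$. The tensor square of the latter is the Laplacian of the $2$-cycle $u\to v\to u$.

\smallskip
\emph{Case 2: there is a white zone with three regions $p_1,p_2,p_3$ and no cut vertex.}
Put $\xi_i=\xi_{p_i}$, so that $\xi_1+\xi_2+\xi_3=0$. If the two zones are not adjacent, the restriction of $Y$ is zero. Otherwise, by Lemma~\ref{lem:arcs}, there are regions $v_1,v_2,v_3$ of the fixed zone, not necessarily distinct, and a common sign such that
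\[\xi_i(\psi)=\pm\bigl(\psi(v_{i+1})-\psi(v_i)\bigr)\]
on that zone, with indices modulo $3$.

Decompose the edges among $p_1,p_2,p_3$ into directed cycles, and take $p_3$ as the root. By linearity we can treat each cycle separately. Loops contribute nothing. A $2$-cycle avoiding $p_i$ contributes $\xi_i\otimes\xi_i$ to $Y$, which is the Laplacian of $v_i\to v_{i+1}\to v_i$. The cycle $p_1\to p_2\to p_3\to p_1$ has Laplacian $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$, so it contributes
\[\xi_1\otimes\xi_1+\xi_1\otimes\xi_2+\xi_2\otimes\xi_2 .\]
Normalize so that $\psi(v_2)=\psi'(v_2)=0$. The value of this form at $(\psi,\psi')$ is then
\[\psi(v_1)\bigl(\psi'(v_1)-\psi'(v_3)\bigr)+\psi(v_3)\psi'(v_3).\]
This is the Laplacian of the closed walk $v_1\to v_3\to v_2\to v_1$. The opposite $3$-cycle contributes the transpose, which is the Laplacian of the opposite walk.
\end{proof}

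By \eqref{eq:defect}, Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:good}
If $\min(d_+,d_-)\le2$, then $D$ is good.
\end{proposition}

\begin{proof}
Changing every crossing exchanges $P_{\Gamma_+}$ with $P_{\Gamma_-}$ and preserves $f_D$. So we may assume $d_-\le d_+$. Write $P_\pm=P_{\Gamma_\pm}$, and let $\rho$ be as in Lemma~\ref{lem:top}. Taking a Schur complement gives
\[f_D=\det A\cdot\det\bigl(B+tX^{\mathsf T}A^{-1}X\bigr).\]
If $d_-=0$, then $f_D=P_+$. If $d_-=1$, then $f_D=P_+P_-+t\rho$. In both cases $D$ is good, by Lemmas~\ref{lem:top} and~\ref{lem:trap}.

Let $d_-=2$. Expanding the $2\times2$ determinant and using Lemma~\ref{lem:middle}, we get
\begin{equation}\label{eq:three}
f_D=P_+P_-+t\,\partial_ZP_++t^2\rho .
\end{equation}
All three terms are palindromic of degree $d_++2$. They are $\succeq0$ by Lemma~\ref{lem:trap}(a), Theorem~\ref{thm:deriv} and Lemma~\ref{lem:top}, respectively. In particular $f_D-P_+P_-\succeq0$.

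It remains to find the support. Since $P_-$ is trapezoidal of degree two, $P_-=\beta[3]+\beta't$ with $\beta>0$ and $\beta'\ge0$. By Lemma~\ref{lem:trap}(c), the support of $tP_+$ lies in that of $P_+P_-$. So $f_D$ has the same support as
\[P_+P_-+t\,(P_++\partial_ZP_+)+t^2\rho .\]
Here $P_+P_-$ is trapezoidal with support containing $0,1,2$. The polynomial $P_++\partial_ZP_+$ is trapezoidal by Theorem~\ref{thm:deriv}, and $\rho$ is trapezoidal or zero. By Lemma~\ref{lem:trap}(b) the sum is trapezoidal, and hence so is $f_D$.
\end{proof}

\begin{remark}
For the Borromean rings, drawn as the closure of $(\sigma_1\sigma_2^{-1})^3$, both $\Gamma_+$ and $\Gamma_-$ are directed triangles and $Z=\Gamma_+$. Equation~\eqref{eq:three} reads
\[(1+t)^4=[3]^2+t\cdot2[3]+t^2 .\]
Here $g_1(\partial_ZP_+)=0$, so Theorem~\ref{thm:deriv} is sharp already in the smallest sum of length three.
\end{remark}

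\subsection{Proof of Theorem~\ref{thm:sums}}
Delete from the tree of zones the edges given by circles of length one or two, and call the remaining components \textbf{clusters}. The clusters correspond to the summands in Theorem~\ref{thm:sums}. By \eqref{eq:defect}, the hypothesis says:
\begin{itemize}
\item[($*$)] in each cluster, the black zones have total rank at most two, or the white zones do.
\end{itemize}
We show that ($*$) implies that $D$ is good, by induction on the number of circles of length one or two. If there are none, this is Proposition~\ref{prop:good}. Otherwise let $C$ be such a circle. Let $D'$ and $D''$ be the summands along $C$, where $D'$ keeps the crossings on the black side of $C$. The inductive step uses a formula for sums of length two as in \cite{AJK}, which we derive from Proposition~\ref{prop:det}.

Let $M_D$ be the matrix in Proposition~\ref{prop:det}. It has diagonal blocks $M_{D'}$ and $M_{D''}$, coupled only by $X_C$ and $-tX_C^{\mathsf T}$. If $C$ has length one, then $X_C=0$ by Lemma~\ref{lem:arcs}. If $C$ has length two, let $u,u'$ be the black regions along its two negative runs, and let $p,p'$ be the white regions along its two positive runs. Lemma~\ref{lem:arcs} gives $X_C=\pm x\otimes y$, where $x(\psi)=\psi(u)-\psi(u')$ and $y(\phi)=\phi(p)-\phi(p')$.

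If $X_C=0$, then $f_D=f_{D'}f_{D''}$. Otherwise $u\ne u'$ and $p\ne p'$, and
\[f_D=f_{D'}f_{D''}+t\,\bigl(x^{\mathsf T}\adj(M_{D'})\,x\bigr)\bigl(y^{\mathsf T}\adj(M_{D''})\,y\bigr).\]
The first bracket is the determinant of the restriction of $M_{D'}$ to $\ker x$.

In $D'$, the circle $C$ bounds an empty white disk. A band move across this disk merges $u$ with $u'$ and splits $C$ into two circles of length zero. The result $D'_*$ is a connected alternating diagram, and $M_{D'_*}$ is the restriction of $M_{D'}$ to $\ker x$. Defining $D''_*$ in the same way, we obtain
\[f_D=f_{D'}f_{D''}+t\,f_{D'_*}f_{D''_*}.\]

In passing from $D$ to $D'$, $D''$, $D'_*$ or $D''_*$, the other circles keep their lengths, no zone gains rank, and the new zones have rank zero. So these four diagrams satisfy ($*$) and have fewer circles of length one or two. By induction they are good.

By Lemma~\ref{lem:trap}, $f_D$ is trapezoidal, and $f_D-f_{D'}f_{D''}\succeq0$. The product $P_{\Gamma_+}P_{\Gamma_-}$ for $D$ is the product of the corresponding polynomials for $D'$ and $D''$. So Lemma~\ref{lem:trap}(a) also gives $f_{D'}f_{D''}-P_{\Gamma_+}P_{\Gamma_-}\succeq0$. Thus $D$ is good. \qed

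\section{A note on the remaining cases of Fox's conjecture}\label{sec:note}

Theorem~\ref{thm:deriv} holds for all Eulerian digraphs, planar or not. The proof of Proposition~\ref{prop:good} uses planarity only through Lemmas~\ref{lem:top} and~\ref{lem:arcs}. The following example shows that more will be needed once $d_-\ge3$.

Let $\Gamma_+$ be the directed $2$-cycle on $u,v$, and let $\Gamma_-$ be the directed $4$-cycle on $p_1,\dots,p_4$. Put $\xi_{p_i}(\psi)=(-1)^i(\psi(u)-\psi(v))$. These are the differences of $\psi$ along the closed walk $u,v,u,v$, so they have the form given by Lemma~\ref{lem:arcs}. But the determinant in Proposition~\ref{prop:det} is
\[(1+t)[4]+t\,(2+2t^2)=1+4t+2t^2+4t^3+t^4,\]
which is not unimodal. This does not contradict Fox's conjecture, because the black regions along a Seifert circle cannot occur in the cyclic order $u,v,u,v$. It does show that a proof for larger $d_-$ must use the cyclic order on a Seifert circle in an essential way.

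Two intermediate problems seem natural. The first is Fox's conjecture for a sum of length three of two arbitrary special alternating links. The second is whether $\partial_{Z_1}\cdots\partial_{Z_m}P_\Gamma\succeq0$ for all directed cycles $Z_1,\dots,Z_m$ of length at most three; Theorem~\ref{thm:deriv} settles the case $m=1$. We also leave open Stoimenow's stronger conjecture \cite{Sto05}, that the coefficients are log-concave, for the links in Theorem~\ref{thm:main}.

\end{document}
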